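\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lyapunov exponents near the Ablowitz-Ladik system]{A square-root bound for Lyapunov exponents near the Ablowitz-Ladik system, uniform in the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
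We prove that a finite-range perturbation of size $\eps$ of any flow in the defocusing Ablowitz-Ladik hierarchy has Lyapunov exponents at most $C\sqrt\eps\,\log^4(1/\eps)$. The constant depends neither on the number of sites, which may be infinite, nor on the initial data. The power $1/2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how chaotic a large integrable lattice can become when it is slightly perturbed. We answer the question, up to logarithms, for the defocusing Ablowitz-Ladik (AL) equation \cite{AL}
\begin{equation}\label{AL}
\dot\alpha_n=i\rho_n^2(\alpha_{n+1}+\alpha_{n-1}),\qquad \rho_n^2=1-|\alpha_n|^2,
\end{equation}
and for its hierarchy. The $\alpha_n$ lie in the open unit disk $\D$. We assume no decay, smallness, or randomness. A standard perturbation is the Salerno lattice, in which $i\eps|\alpha_n|^2\alpha_n$ is added to the right-hand side.

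For a fixed number of degrees of freedom one knows what to expect. In action-angle variables tangent vectors grow linearly, and a perturbation of size $\eps$ of this shear produces exponents of order at most $\sqrt\eps$. Both effects occur for \eqref{AL}.

\medskip
\noindent{\bf Example 1} (Shear). For $0<a<1$, the plane wave $\alpha_n=ae^{2i(1-a^2)t}$ solves \eqref{AL}. Its derivative in $a$ grows like $4a^2t$.

\medskip
\noindent{\bf Example 2} (Resonance). The Hamiltonian lattice
$$
\dot\alpha_n=i\rho_n^2(\alpha_{n+1}+\alpha_{n-1}+\eps)-i\alpha_n
$$
has a real equilibrium $\alpha_n\equiv a=-2^{-1/2}+O(\eps)$, where $(1-2a^2)a+\eps(1-a^2)=0$. A constant variation $x+iy$ obeys
$$
\dot x=-(1-2a^2)y,\qquad \dot y=(1-6a^2-2\eps a)x .
$$
This gives the exponent $(2^{1/4}+o(1))\sqrt\eps$.

\medskip
The action-angle argument gives no control in the thermodynamic limit. Its constants depend on the number of sites and on the distance to the singular tori, and the eigenvalues of a long Lax matrix can be exponentially close. Our information on that limit has been largely numerical. Benettin, Pasquali, and Ponno \cite{BPP} found power laws for the largest exponent of chains close to the Toda lattice, and in some cases a residual dependence on the length of the chain. For the Salerno lattice, Mithun et al.\ \cite{MMMKK} observed that the largest exponent approaches zero only very near the AL limit.

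The rigorous volume-independent estimates that I know for general data are of Lieb-Robinson type; see Raz and Sims \cite{RS} and, for the Toda lattice, Islambekov, Sims, and Teschl \cite{IST}. They bound the influence of site $k$ on site $n$ by $Ce^{-\mu(|n-k|-v|t|)}$. This allows an exponent of order one even at $\eps=0$. For the AL system there are also closeness results for small data \cite{HKC} and stability estimates for the Schur algorithm in the Szeg\H o class \cite{BG}. I know of no earlier bound on the exponent that tends to zero with $\eps$ uniformly in the volume and the data.

We use Nenciu's Lax pairs \cite{N} to describe the flows through orthogonal polynomials on the unit circle. Several other tools are classical: squared eigenfunctions as solutions of the linearized equation \cite{Kaup}, $\bar\partial$-dressing \cite{ZM}, nonanalytic cutoffs in contour integrals \cite{MM}, and Cauchy's method of majorants. The main new step concerns the transfer matrix between two space-time points. It is a sum of two terms, either of which may be exponentially large. The Carleman-Tsuji inequality shows that where they are comparable, the transfer matrix remains controlled all the way across the spectrum, however the eigenvalues cluster.

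Section~\ref{Main} states the results. Section~\ref{Finite} proves the estimate for finite lattices, and Section~\ref{Infinite} passes to infinite and periodic ones. Appendix~\ref{Est} contains the proof of the main technical proposition, and Appendix~\ref{OPUC} collects the background.

\section{The Main Results}\label{Main}

Let $\mathcal E$ be the extended CMV matrix of $\alpha\in\D^{\Z}$ (see Appendix~\ref{OPUC}). Fix complex numbers $c_1,\ldots,c_{m_0}$ and form the formal sums
$$
H=2\Re\sum_{m=1}^{m_0}c_mK_m,\qquad K_m=\frac1m\sum_n(\mathcal E^m)_{nn}.
$$
Each $\partial H/\partial\bar\alpha_n$ is a polynomial in boundedly many neighboring coefficients and their conjugates. Equation \eqref{AL} corresponds to $H=2\Re K_1$.

We describe a tangent vector $\delta\alpha_n$ by the number
$$
\xi_n=\delta\alpha_n-\alpha_n\,\delta\log\rho_n .
$$
Then $\delta\log\rho_n=-\Re(\bar\alpha_n\xi_n)$ and $\delta\alpha_n=\xi_n-\alpha_n\Re(\bar\alpha_n\xi_n)$, so that
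\begin{equation}\label{norms}
|\delta\alpha_n|\le|\xi_n|\le\rho_n^{-2}|\delta\alpha_n|,\qquad
|\xi_n|\le|\delta\alpha_n|+|\delta\log\rho_n|.
\end{equation}

The perturbed equation is
\begin{equation}\label{Eq}
\dot\alpha_n=-i\rho_n^2\frac{\partial H}{\partial\bar\alpha_n}+i\gamma\alpha_n
+\eps\big(G_n-\alpha_n\Re(\bar\alpha_nG_n)\big),
\end{equation}
with $\gamma\in\mathbb R$ and $\eps\ge0$. The complex function $G_n(t,\alpha)$ depends only on $t$ and on the $\alpha_k\in\overline\D$ with $|k-n|\le r_0$. We assume that $G_n$ and its first two derivatives in $\alpha$ are continuous and bounded by~1. The flow is global and preserves $\D^\Z$, since $\frac{d}{dt}\log\rho_n$ is bounded.

The choice $G_n=\rho_n^2Q_n+\alpha_n\Re(\bar\alpha_nQ_n)$ adds $\eps\rho_n^2Q_n$ to the equation, and $G_n=i|\alpha_n|^2\alpha_n$ gives the Salerno term. So, after rescaling $\eps$, equation \eqref{Eq} includes the Salerno lattice and all uniformly smooth Hamiltonian perturbations of finite range.

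\begin{theorem}\label{T1}
There are $c,C>0$, depending only on $H$ and $r_0$, with the following property. Let $T\ge2$ and $\eps T^2\log^6T\le c$. Then along every solution of \eqref{Eq} in $\D^\Z$, every $l^\infty$-valued solution $\xi$ of the linearized equation obeys
$$
\|\xi(t)\|_\infty\le C\,T\log^6T\;\|\xi(t_0)\|_\infty\qquad\text{for }|t-t_0|\le T.
$$
\end{theorem}

\begin{coro}\label{Lyap}
For $0<\eps\le\frac12$, every such $\xi$ satisfies
$$
\limsup_{t\to\infty}\frac1t\log\|\xi(t)\|_\infty\le C\sqrt\eps\,\log^4(1/\eps).
$$
The same bound holds for all Lyapunov exponents of the lattice with $N$ sites and periodic boundary conditions, with $C$ independent of $N$.
\end{coro}

\begin{coro}\label{Unpert}
For $\eps=0$, all initial data, and all $t$,
$$
\|\xi(t)\|_\infty\le C(1+|t|)\log^6(2+|t|)\,\|\xi(0)\|_\infty .
$$
\end{coro}

\begin{remark}
By Example~2, the power of $\eps$ in Corollary~\ref{Lyap} and the time scale $\eps^{-1/2}$ in Theorem~\ref{T1} cannot be improved. By Example~1, neither can the power of $t$ in Corollary~\ref{Unpert}. I do not claim that the logarithms are needed. By \eqref{norms}, Corollary~\ref{Lyap} also bounds the Euclidean growth rate of $\delta\alpha$.
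\end{remark}

\section{The Finite Case}\label{Finite}

Let $\tau\ge128$ be a power of 2, put $\ell=\log\tau$, and let $N\le\tau$ be even. We freeze $\alpha_{-1}=\alpha_{N-1}=-1$ and impose \eqref{Eq}, with $\gamma=0$, for $0\le n\le N-2$. All constants, including those implied by $\lesssim$ and $\asymp$, depend only on $H$ and $r_0$.

\begin{theorem}\label{T2}
If $\eps\tau^2\ell^6\le c$, then $\|\xi(t)\|_\infty\le C\tau\ell^6\|\xi(0)\|_\infty$ for $0\le t\le\tau$.
\end{theorem}

By an \emph{orbit} we mean a solution with $\eps=0$. By Proposition~\ref{Flow}, an orbit consists of the Verblunsky coefficients of $\mu_t=e^{th}\mu$. Here $\mu=\sum\mu_j\delta_{z_j}$ is a positive measure with $N$ atoms on the unit circle, and $h$ is a fixed Laurent polynomial that is real on the circle. We do not normalize $\mu_t$, and we write $|\mu_t|$ for its mass.

The letters $p,q,o$ denote space-time points $(n,t)$ with $0\le n\le N-1$ and $0\le t\le\tau$. Write $z=e^{i\zeta}$, $\zeta=x+iy$, and $z^{1/2}=e^{i\zeta/2}$, and set
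$$
\A_p=\frac1{\rho_p}\begin{pmatrix}1&-\bar\alpha_p\\-\alpha_p&1\end{pmatrix},\quad
D=\begin{pmatrix}z^{1/2}&0\\0&z^{-1/2}\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Define column vectors $Y^\pm_p(\zeta)$ by $Y^\pm_{(n+1,t)}=D\A_{(n,t)}Y^\pm_{(n,t)}$ and
\begin{align*}
Y^-_{(0,t)}&=|\mu_t|^{-1/2}e^{th/2}\,(z^{1/2},\ z^{-1/2}),\\
Y^+_{(0,t)}&=|\mu_t|^{-1/2}e^{-th/2}\,\big(z^{1/2}\mathfrak c_t,\ z^{-1/2}(\mathfrak c_t-|\mu_t|)\big),
\end{align*}
where $\mathfrak c_t(z)=\int(1-z\bar w)^{-1}d\mu_t(w)$. Let
$$
\Psi_p=(Y_p^+,Y_p^-),\qquad T_{pq}=\Psi_p\Psi_q^{-1}.
$$
These matrices are $2\pi$-periodic in $\zeta$ up to sign. We write $\zeta_j$ for the real points lying over the atoms of $\mu$.

\begin{lemma}\label{Weyl}
We have $\det\Psi_p=1$ and $\overline{Y_p^\pm(\bar\zeta)}=\mp\sigma_1Y_p^\pm(\zeta)$. The functions $Y_p^-$ and $T_{pq}$ are entire. The only singularities of $Y_p^+$ are simple poles at the $\zeta_j$, with residues $i\mu_jY_p^-(\zeta_j)$. For $y>0$,
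$$
Y_p^+=a_p^+(1,f_p),\qquad Y_p^-=a_p^-(g_p,1),
$$
where $f_p,g_p:\D\to\overline\D$ are analytic functions of $z$ with $f_p(0)=\alpha_p$ and $g_p(0)=0$. Moreover,
\begin{equation}\label{Adef}
A_p:=a_p^+a_p^-=\frac1{1-f_pg_p}=\sum_{j=1}^N\frac{\nu_{p,j}}{1-z\bar z_j},
\end{equation}
where the numbers $\nu_{p,j}=\frac12\mu_j|Y_p^-(\zeta_j)|^2$ sum to $1$.
\end{lemma}

\begin{proof}
The determinant, the symmetry, and the residues are read off at $n=0$, where $Y^+-e^{-th}\mathfrak c_tY^-$ is entire. The recursion preserves all three. So $Y_p^+-\mathfrak c_0Y_p^-$ is entire for every $p$, and hence $T_{pq}$ is entire.

Let $\phi_n=\kappa_p\Phi_n$ be the orthonormal polynomials of $\mu_t$, with $\Phi_n$ monic and $\kappa_p>0$. The Szeg\H o recursion gives
\begin{equation}\label{aminus}
a_p^-=\kappa_pe^{th/2}z^{-(n+1)/2}\Phi_n^*,\qquad g_p=z\Phi_n/\Phi_n^*.
\end{equation}
The Schur algorithm \eqref{Schur} shows that $f_p$ is the $n$th Schur iterate. Finally, $A_p=(Y_p^+)_1(Y_p^-)_2$ is rational in $z$, equals $1$ at $0$, and vanishes at $\infty$ by the symmetry. Its residues give \eqref{Adef}.
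\end{proof}

Thus $\Re A_p\ge\frac12$ and $|A_p|\le(1-e^{-y})^{-1}$ for $y>0$. For such $\zeta$ write $f_p=|f_p|\lambda$ with $|\lambda|=1$, taking $\lambda=1$ if $f_p=0$, and define
$$
u_p=\log\Big|\frac{a_p^+}{a_p^-}\Big|,\qquad
e_p=\frac1{\sqrt2}\begin{pmatrix}1&-\bar\lambda\\ \lambda&1\end{pmatrix}
\begin{pmatrix}|A_p|^{1/2}&0\\0&|A_p|^{-1/2}\end{pmatrix}.
$$
The function $u_p$ is harmonic, and $|a_p^\pm|^2=|A_p|e^{\pm u_p}$. A \emph{zone at $\zeta$} is a set $\{o=(k,t):j\le u_o(\zeta)<j+1\}$, with $t$ and $j\in\Z$ fixed. One may picture a zone as the region occupied by a wave packet with spectral parameter $\zeta$.

Let $\eta=1/64$, and let $S$ be the strip $|y|\le\eta$ modulo $2\pi$, which we identify with an annulus in the $z$-plane. Signs are fixed by taking $0\le x<2\pi$. On $S$ put
$$
\hat y=\max(|y|,1/\tau),\qquad \hat\zeta=x+i\hat y,\qquad dm=d^2z/\hat y,
$$
where $d^2z$ is area, and
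$$
\hat u_p(\zeta)=u_p(\hat\zeta),\qquad \hat e_p(\zeta)=e_p(\hat\zeta),\qquad
U_p=\diag(e^{-\hat u_p/2},e^{\hat u_p/2}).
$$
Finally, define
$$
\kk_p(\zeta',\zeta)=\frac{\|\hat e_p(\zeta')^{-1}\hat e_p(\zeta)\|}{|z-z'|},\qquad
(v*\kk_p)(\zeta)=\int_Sv(\zeta')\kk_p(\zeta',\zeta)\,dm(\zeta').
$$
Kernels are composed in the same way. We often use that the inverse of a matrix in $SL_2$ depends linearly on the matrix and has the same norm.

The next proposition contains all the estimates we need. It is proved in Appendix~\ref{Est}.

\begin{prop}\label{Key}
For every orbit the following hold on $S$.
\begin{enumerate}
\item[(a)] $\|\hat e_p^{-1}\Psi_pU_p\|\lesssim1$ when $|y|\ge1/\tau$.
\item[(b)] $|\nabla(\hat u_p-\hat u_q)|\lesssim\tau$ almost everywhere on $\{|\hat u_p-\hat u_q|\le1\}$.
\item[(c)] $\|\hat e_p^{-1}T_{pq}\hat e_q\|\le\exp\big(C(1+|\hat u_p-\hat u_q|)\big)$.
\item[(d)] For some $b\asymp\ell^{-4}$, the functions $\varphi_p=\sum_{j\ge0}b^j\,\|\hat e_p\|*\kk_p^{*j}$ satisfy
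$$
\int_S\varphi_p^2\,dm\lesssim\ell^2,\qquad \sum_{o\in\mathcal Z}\varphi_o(\zeta)^2\lesssim\ell^2/\hat y
$$
for every zone $\mathcal Z$ at $\hat\zeta$.
\end{enumerate}
\end{prop}

We next compute how these objects respond to a change of orbit. A \emph{kick $\xi$ at time $s$} is a first variation $\delta$ of the orbit that equals $\xi$ at time $s$ and keeps $|\mu_s|$ fixed. In the sums below, $o=(k,s)$ runs over the sites at the time of the kick. Put $\xi_{-1}=\xi_{N-1}=0$ and
$$
\Xi_o=\frac12\begin{pmatrix}0&\bar\xi_k+z\bar\xi_{k-1}\\ \xi_k+z^{-1}\xi_{k-1}&0\end{pmatrix},\qquad
\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$

From now on, $\hat u_p,\hat e_p,U_p,\kk_p,\varphi_p$ belong to one \emph{reference orbit} and are never varied. Let $\theta_{po}=\psi(\hat u_p-\hat u_o)$, where $\psi:\mathbb R\to[0,1]$ is smooth, equal to 1 on $(-\infty,-1]$, and equal to 0 on $[1,\infty)$. Let $\vartheta(y)$ be a smooth cutoff equal to 1 for $|y|\le\eta/2$ and to 0 for $|y|\ge\eta$.

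For a kick of an arbitrary orbit, set $Z_p=\delta\Psi_p\Psi_p^{-1}$, $m_o=\Psi_o^{-1}\Xi_o\Psi_o$, and
\begin{equation}\label{Xdef}
R_p=\Psi_p\sum_o\big(\theta_{po}m_o-(m_o)_{21}\sigma_-\big)\Psi_p^{-1},\qquad X_p=Z_p+\vartheta R_p .
\end{equation}
Let $E_p:S\to SL_2(\mathbb C)$ be bounded measurable frames, varied by the rule $\delta E_p=X_pE_p$. Define
\begin{gather*}
\TT_{pq}=E_p^{-1}T_{pq}E_q,\qquad V_p=E_p^{-1}\Psi_pU_p,\qquad M_o=E_o^{-1}\Xi_oE_o,\\
k_p(\zeta',\zeta)=\frac{E_p(\zeta')^{-1}E_p(\zeta)}{\pi(z-z')},
\end{gather*}
where $V_p$ is used only for $\eta/2\le|y|\le\eta$. With $n^o=V_o^{-1}M_oV_o$ and $\bar\partial=\partial/\partial\bar z$, let
\begin{align*}
L_p&=\sum_o\begin{pmatrix}\theta_{po}n^o_{11}&\theta_{po}e^{\hat u_p-\hat u_o}n^o_{12}\\
(\theta_{po}-1)e^{\hat u_o-\hat u_p}n^o_{21}&\theta_{po}n^o_{22}\end{pmatrix},\\
r_p&=\vartheta\sum_o(\bar\partial\theta_{po})\,\TT_{po}M_o\TT_{op}+(\bar\partial\vartheta)\,V_pL_pV_p^{-1},\\
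\Delta_p&=-\frac1\pi\int_SE_pr_pE_p^{-1}\,\frac{d^2z}{z}.
\end{align*}
The point of these definitions is that the variations form a closed polynomial system.

\begin{lemma}\label{Closed}
The matrix $X_p$ is traceless and Lipschitz on $S$, and
\begin{align}
\delta\alpha_p&=(\Delta_p)_{21}-\alpha_p(\Delta_p)_{11},\qquad \delta\log\kappa_p=-\tfrac12(\Delta_p)_{11},\label{v1}\\
\delta\TT_{pq}&=\sum_o(\theta_{qo}-\theta_{po})\TT_{po}M_o\TT_{oq},\qquad \delta V_p=-\vartheta V_pL_p,\label{v2}\\
\delta E_p(\zeta)&=\Delta_p'E_p(\zeta)+\int_SE_p(\zeta')r_p(\zeta')k_p(\zeta',\zeta)\,d^2z',\label{v3}\\
\delta k_p(\zeta',\zeta)&=\int_Sk_p(\zeta',\zeta'')r_p(\zeta'')k_p(\zeta'',\zeta)\,d^2z''.\label{v4}
\end{align}
Here $-\Delta_p'$ is the strictly upper triangular part of $\Delta_p$ plus half of its diagonal.
\end{lemma}

\begin{proof}
Work first at time $s$. Direct multiplication gives
$$
\delta\A_k=-\tfrac12(\Omega_k\A_k+\A_k\Omega_k),\qquad \Omega_k=\begin{pmatrix}0&\bar\xi_k\\ \xi_k&0\end{pmatrix}.
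$$
Hence $\omega_k=\det(Y_k^+,\delta Y_k^+)$ obeys
$$
\omega_k-\omega_{k+1}=\tfrac12\det(Y_k^+,\Omega_kY_k^+)+\tfrac12\det(Y_{k+1}^+,D\Omega_kD^{-1}Y_{k+1}^+).
$$
Since $f_{N-1}\equiv-1$, we have $\omega_{N-1}=0$. Summing gives $\omega_0=\sum_o(m_o)_{21}$.

At $o_*=(0,s)$ we have $\delta Y^-=0$, and so $\Psi_{o_*}^{-1}\delta\Psi_{o_*}=\omega_0\sigma_-$. The matrix $X_p^0=\delta T_{po_*}T_{o_*p}$ is analytic for $z\ne0$, and
$$
Z_p=X_p^0+\omega_0\Psi_p\sigma_-\Psi_p^{-1},\qquad \delta T_{pq}=X_p^0T_{pq}-T_{pq}X_q^0.
$$
It follows that
\begin{equation}\label{Xform}
X_p=X_p^0+\vartheta\sum_o\theta_{po}T_{po}\Xi_oT_{op}+(1-\vartheta)\,\omega_0\Psi_p\sigma_-\Psi_p^{-1}.
\end{equation}
In particular, $X_p$ has no singularity on the unit circle.

The last term of \eqref{Xform} intertwines $T_{pq}$, so it drops out of $\delta\TT_{pq}$. What remains is the sum in \eqref{v2} multiplied by $\vartheta$. Thus the first formula of \eqref{v2} holds as written where $\vartheta=1$; on the rest of $S$ it is to be read with the extra factor $\vartheta\in[0,1]$, which affects none of the estimates below. Conjugating by $U_p$ and $U_o$ gives $E_p^{-1}R_pE_p=V_pL_pV_p^{-1}$. Together with $\delta V_p=E_p^{-1}(Z_p-X_p)E_pV_p$, this proves the second formula of \eqref{v2}. It also shows, by \eqref{Xdef}, that $\bar\partial X_p=E_pr_pE_p^{-1}$.

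By Lemma~\ref{Weyl} and \eqref{aminus}, $Z_p$ is analytic at $z=0$ and $z=\infty$, with
$$
Z_p(0)=\delta\alpha_p\,\sigma_--\delta\log\kappa_p\begin{pmatrix}1&0\\2\alpha_p&-1\end{pmatrix},\qquad
Z_p(\infty)=\sigma_1\overline{Z_p(0)}\sigma_1 .
$$
The Cauchy-Pompeiu formula reads
$$
X_p(z)=Z_p(\infty)+\frac1\pi\int_S\frac{(E_pr_pE_p^{-1})(z')}{z-z'}\,d^2z'.
$$
At $z=0$ it gives $\Delta_p=Z_p(0)-Z_p(\infty)$. This yields \eqref{v1} and $Z_p(\infty)=\Delta_p'$, and hence \eqref{v3}. Applying the formula to $X_p(z)-X_p(z')$ gives \eqref{v4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\beta(s,a)$ be a family of solutions of the perturbed equation, with time $s$ and real parameter $a$. Assume that $\partial_a\beta(0,0)$ is given by $\xi$, with $\|\xi\|_\infty\le1$. Let $\alpha^{s,a}$ be the unperturbed orbit that passes through $\beta(s,a)$ at time $s$. Its measure $\mu^{s,a}$ is determined up to a positive factor. We choose this factor so that $|\mu^{0,a}|=1$ and $\partial_s\int e^{th}d\mu^{s,a}=0$ at $t=s$.

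Then $\partial_s$ is the kick $\eps G(s,\beta(s,a))$ at time $s$. At $s=a=0$, the derivative $\partial_a$ is the kick $\xi$ at time $0$. Take $\alpha^{0,0}$ as the reference orbit. Set $E_p^{0,a}=\exp(aX_p)\hat e_p$, with the $X_p$ of the latter kick. For $s>0$ define $E_p^{s,a}$ by $\partial_sE_p=X_pE_p$, with the $X_p$ of the former.

To each variable $\mathsf x$ in the list below we attach a weight $w(\sigma)$, $0\le\sigma\le1$:
$$
\begin{array}{ll}
\alpha_p\ \text{and}\ \log(\kappa_p/\kappa_p^{0,0}):&e^\sigma,\\[2pt]
V_p(\zeta):&C_1e^\sigma,\\[2pt]
\TT_{pq}(\zeta):&\exp\big((C_1+\sigma)(1+|\hat u_p-\hat u_q|)\big),\\[2pt]
E_p(\zeta):&w_E=e^\sigma\sum_{j\ge0}(\sigma b)^j\,\|\hat e_p\|*\kk_p^{*j},\\[2pt]
k_p(\zeta',\zeta):&w_k=\sum_{j\ge1}(\sigma b)^{j-1}\kk_p^{*j}.
\end{array}
$$
By Proposition~\ref{Key}(a),(c), we can fix $C_1$ so that $\|\mathsf x\|\le w(0)$ at $s=a=0$. The weights are power series in $\sigma$ with nonnegative coefficients; an infinite value of $w_k$ merely imposes no condition. Also,
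\begin{equation}\label{wODE}
w_E\le e\varphi_p,\qquad w_E'=w_E+b\,w_E*w_k,\qquad w_k'=b\,w_k*w_k .
\end{equation}

Put $\Gamma=\tau\ell^6$. \emph{We claim that if $\|\mathsf x\|\le2w(\sigma)$ for all variables, then a kick of norm at most $1$ satisfies}
\begin{equation}\label{claim}
\|\delta\mathsf x\|\lesssim\Gamma w'(\sigma)\qquad\text{\emph{for all variables.}}
\end{equation}
Indeed, $\|M_o\|\lesssim\varphi_o^2$. The scalar coefficients in $L_p$ are at most $e$ in modulus, and $N\le\tau$, so (d) gives $\|L_p\|\lesssim\tau\ell^2$. The sites with $\bar\partial\theta_{po}\ne0$ lie in at most three zones, and for them $\|\TT_{po}\|\lesssim1$. By (b) and (d),
$$
\|r_p\|\lesssim\tau\ell^2/\hat y,\qquad \|\Delta_p\|\lesssim\tau\ell^2\int_S\varphi_p^2\,dm\lesssim\tau\ell^4 .
$$
Together with \eqref{wODE} and $b^{-1}\lesssim\ell^4$, this proves \eqref{claim} for every variable except $\TT_{pq}$.

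If $\theta_{qo}\ne\theta_{po}$, then $\hat u_o$ is within distance 1 of the interval between $\hat u_p$ and $\hat u_q$. So $|\hat u_p-\hat u_o|+|\hat u_o-\hat u_q|\le|\hat u_p-\hat u_q|+2$, and these sites lie in $O(1+|\hat u_p-\hat u_q|)$ zones. Since $1/\hat y\le\tau$, we get
$$
\|\delta\TT_{pq}\|\lesssim\tau\ell^2(1+|\hat u_p-\hat u_q|)\,w=\tau\ell^2w'.
$$
This proves the claim.

Now set $a=0$ and $\sigma(s)=\frac12+\frac{s}{2\tau}$. As long as $\|\mathsf x\|\le2w(\sigma(s))$ for all variables, integrating \eqref{claim} gives
$$
\|\mathsf x(s)\|\le w(0)+C\eps\tau\Gamma\,w(\sigma(s))\le\tfrac32w(\sigma(s)),
$$
provided $c$ is small. For a fixed finite system, $E_p$, $X_p$, and their $a$-derivatives are bounded, if not uniformly in the system. So the ratios $\mathsf x/w(0)$ are Lipschitz in $s$ with a common finite constant. By continuity, the last inequality holds on all of $[0,\tau]$. For the same reason,
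$$
J=\sup_{0\le s\le\tau}\ \sup_{\mathsf x}\ \|\partial_a\mathsf x(s)\|/w(\sigma(s))
$$
is finite.

By \eqref{claim} at $\sigma=0$, we have $\|\partial_a\mathsf x(0)\|\lesssim\Gamma w'(0)\le2\Gamma w(\frac12)$. Every term in \eqref{v1}--\eqref{v4} is linear in the kick and multilinear, of bounded degree, in the listed variables. Its coefficients do not depend on $a$. Moreover, $|\partial_aG_k|\lesssim J$, because $\beta_k(s,a)=\alpha^{s,a}_{(k,s)}$ is one of the variables. The Leibniz rule and the estimates proving \eqref{claim} therefore give
$$
\|\partial_s\partial_a\mathsf x\|\lesssim\eps\Gamma J\,w'(\sigma(s)).
$$
Integrating, $J\le C\Gamma+C\eps\tau\Gamma J$. For small $c$ this means $J\lesssim\Gamma$.

Finally, $\rho_{(n,s)}=\kappa_{(n,s)}/\kappa_{(n+1,s)}$. So the $a$-derivatives of both $\beta_n(s,a)$ and the corresponding $\log\rho_n$ are $O(\Gamma)$, and \eqref{norms} finishes the proof.
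\end{proof}

\section{The Infinite and Periodic Cases}\label{Infinite}

\begin{proof}[Proof of Theorem~\ref{T1}]
The Hamiltonian $H$ is invariant under a common rotation of all the $\alpha_n$. So the substitution $\alpha\mapsto e^{i\gamma t}\alpha$ removes $\gamma$ and preserves the assumptions on $G$. Translating or reversing time, we may assume $t_0=0\le t\le T$ and $\|\xi(0)\|_\infty=1$.

Fix $n$. Choose odd sites on both sides of $n$, at distance about $C_0T$. Replace the coefficients at these two sites by $-1$, and freeze them and all coefficients beyond them. Between the two sites we obtain a finite system as in Section~\ref{Finite}, with $\tau\asymp T$. Give it the same initial data and the same initial tangent vector.

In both systems, $\alpha$ solves a finite-range equation with a bounded Lipschitz right-hand side. The pair $v=(\delta\alpha,\delta\log\rho)$ solves a finite-range linear equation whose coefficients are bounded and Lipschitz in $\alpha$. In particular, $|v_k|\le Ce^{CT}$. Mark the finite system by a tilde, and let
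$$
d_k=|v_k-\tilde v_k|+e^{CT}|\alpha_k-\tilde\alpha_k|.
$$
Then $d_k\lesssim e^{CT}$. If $r_1$ is the range of the equations, then at distance more than $r_1$ from the two ends,
$$
d_k(t)\le C'\int_0^t\max_{|l-k|\le r_1}d_l(s)\,ds .
$$
Iterating $j\approx C_0T/(2r_1)$ times gives $d_n\lesssim e^{CT}(C'T)^j/j!$, which is at most 1 for large $C_0$. Theorem~\ref{T2} now gives $|\xi_n(t)|\lesssim T\log^6T$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{Lyap} and~\ref{Unpert}]
For $\eps=0$, take $T=2+|t|$. For small $\eps>0$, take $T=c'\eps^{-1/2}\log^{-3}(1/\eps)$ and apply Theorem~\ref{T1} on consecutive time intervals. The exponent is at most
$$
T^{-1}\log(CT\log^6T)\lesssim\sqrt\eps\,\log^4(1/\eps).
$$
For $\eps$ bounded below, Gronwall's inequality suffices. A periodic solution and its tangent vectors extend periodically to $\Z$, so the periodic case is included.
\end{proof}

\appendix

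\section{Proposition~\ref{Key}: The Full Estimates}\label{Est}

Given $\zeta_0=x_0+id$ with $d>0$, write $w=(\zeta-x_0)/d$ and $W=(1+|w|)^2/|\Im w|$. If $Q$ is analytic in the upper half-plane and $\Re Q\ge0$, then
\begin{gather}
W^{-1}|Q(\zeta_0)|\le|Q(\zeta)|\le W|Q(\zeta_0)|,\label{H1}\\
\int_{|x-x_0|\le Cd}|Q(x+iy)|\,dx\lesssim d\,|Q(\zeta_0)|\log(2+d/y)\qquad(0<y\le Cd).\label{H2}
\end{gather}
The first is the Schwarz-Pick lemma. The second follows by integrating the Herglotz representation of $Q(\zeta)-Q(\zeta_0)$ in absolute value.

For $y>0$ put
$$
\tilde\Psi_p=A_p^{1/2}\begin{pmatrix}1&g_p\\f_p&1\end{pmatrix}.
$$
Its columns are $e^{\mp u_p/2}Y_p^\pm$, up to unimodular factors.

\begin{lemma}\label{Frames}
Both $\|e_p(\zeta_0)^{-1}\tilde\Psi_p(\zeta)\|^2$ and $\|e_p(\zeta_0)^{-1}e_p(\zeta)\|^2$ are $O(W)$. For $1/\tau\le d\le4$,
\begin{equation}\label{A2}
\int_{S\cap\{|\zeta-x_0|\le Cd\}}\|e_p(\zeta_0)^{-1}\hat e_p(\zeta)\|^2\,dm\lesssim d\,\ell^2 .
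\end{equation}
\end{lemma}

\begin{proof}
Drop the index $p$, and let $A_0$ and $\lambda$ be the values at $\zeta_0$. Put $b_1=1-\bar\lambda f$, $b_2=1-\lambda g$, and $B=Ab_1b_2$. By the definition of $e$,
$$
\|e(\zeta_0)^{-1}\tilde\Psi\|^2\lesssim|A/A_0|+|A_0A|\,(|b_1|^2+|b_2|^2).
$$
We have $1/A=b_1+b_2-b_1b_2$. So either $B\equiv0$, or $1/B=(1/b_1-\frac12)+(1/b_2-\frac12)$. In both cases $\Re B\ge0$. The same identity gives $\big||b_1|-|b_2|\big|\le1/|A|$. Hence $|A||b_i|^2\le|b_i|+|B|$, and so $|A||b_i|^2\le1/|A|+2|B|$.

At $\zeta_0$ we have $|b_1|=1-|f|\le1/|A_0|$, and thus $|A_0B(\zeta_0)|\le2$. Therefore
$$
\|e(\zeta_0)^{-1}\tilde\Psi\|^2\lesssim|A/A_0|+|A_0/A|+|A_0B|.
$$
Each term on the right is the modulus of a function with nonnegative real part, and is at most 2 at $\zeta_0$. Taking $\zeta=\zeta_0$ shows that $e^{-1}\tilde\Psi$ is bounded, so $\tilde\Psi$ may be replaced by $e$. Now apply \eqref{H1}, \eqref{H2}, and $\int dy/\hat y\lesssim\ell$.
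\end{proof}

Since $|e_p^{-1}\sigma_1\bar Y|=|e_p^{-1}Y|$ for every vector $Y$, bounds on $e_p^{-1}Y_p^\pm$ pass to the lower half-plane by reflection. This proves (a). It also proves (c) for $|y|\ge1/\tau$.

In the next two lemmas the time is fixed, and we label points by their sites.

\begin{lemma}\label{Zones}
Let $1/\tau\le y\le d\le4$, $\zeta=x+iy$, and $\zeta'=x+id$. For every zone $\mathcal Z$ at $\zeta$,
\begin{gather}
\sum_{k\in\mathcal Z}\|e_k(\zeta)\|^2\lesssim1/y,\label{Z1}\\
\sum_{\mathcal Z'}\ \max_{k\in\mathcal Z\cap\mathcal Z'}\|e_k(\zeta')^{-1}e_k(\zeta)\|^2\lesssim\ell\,d/y,\label{Z2}
\end{gather}
where $\mathcal Z'$ runs over the zones at $\zeta'$ that meet $\mathcal Z$.
\end{lemma}

\begin{proof}
The form $\mathcal J(Y)=|Y_1|^2-|Y_2|^2$ is preserved by $\A_k$. So every solution of the recursion obeys
$$
\mathcal J(Y_k)-\mathcal J(Y_{k+1})\ge(1-e^{-y})|Y_{k+1}|^2 .
$$
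Since $1-|f|$ and $1-|g|$ are at most $1/|A|$, we have $0\le\pm\mathcal J(Y_k^\pm)\le2e^{\pm u_k}$. Also $|A_k|\le(1-e^{-y})^{-1}$ and $g_0=z$. Summing, we obtain for all $y>0$
\begin{equation}\label{tails}
\sum_{l\ge k}|Y_l^+|^2\lesssim\frac{e^{u_k}}{1-e^{-y}},\qquad \sum_{l\le k}|Y_l^-|^2\lesssim\frac{e^{-u_k}}{1-e^{-y}} .
\end{equation}
As $\|e_l\|^2\asymp|A_l|\asymp e^{-u_l}|Y_l^+|^2$, the choice $k=\min\mathcal Z$ gives \eqref{Z1}.

For \eqref{Z2}, mark values at $\zeta'$ by a prime. Let $\mathcal K\subset\mathcal Z$ contain at most one site from each $\mathcal Z'$. The matrix
$$
\tilde\Psi_k'^{-1}\tilde\Psi_k=(A_kA_k')^{1/2}\begin{pmatrix}1-g_k'f_k&g_k-g_k'\\ f_k-f_k'&1-f_k'g_k\end{pmatrix}
$$
has determinant 1. Let $\beta_k^+$ and $\beta_k^-$ be the moduli of its lower and upper off-diagonal entries. Its diagonal entries differ by at most $\beta_k^++\beta_k^-$, so its norm is $O(1+\beta_k^++\beta_k^-)$. It remains to bound $\#\mathcal K$ and $\sum_{\mathcal K}(\beta_k^\pm)^2$.

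For $k<l$, \eqref{tails} shows that $u_k-u_l+C\ell$ is positive and harmonic above height $y/2$. If $k,l\in\mathcal Z$, it is $O(\ell)$ at $\zeta$. By Harnack's inequality it is $O(\ell d/y)$ at $\zeta'$. Hence $\#\mathcal K\lesssim\ell d/y$.

The Wronskian $\det(Y_l^+,Y_l^{+\prime})$ vanishes at $l=N-1$. From $l-1$ to $l$ it changes by $O(d\,|Y_l^+||Y_l^{+\prime}|)$. Put $t_k=d\sum_{l\ge k}|Y_l^{+\prime}|^2$. Then $t_l\lesssim e^{u_k'}$ for $l\ge k$, and $d\sum_{l\ge k}|Y_l^{+\prime}|^2t_l^{-1/2}\le2t_k^{1/2}$. By Cauchy-Schwarz,
\begin{align*}
(\beta_k^+)^2&\lesssim d^2e^{-u_k-u_k'}\Big(\sum_{l\ge k}|Y_l^+||Y_l^{+\prime}|\Big)^2\\
&\lesssim d\,e^{-u_k}\sum_{l\ge k}|Y_l^+|^2\,(t_le^{-u_k'})^{1/2}.
\end{align*}
For fixed $l$, the last factors with $k\in\mathcal K$ and $k\le l$ are bounded, and the $u_k'$ have distinct integer parts. So these factors sum to $O(1)$. By \eqref{tails}, $\sum_{\mathcal K}(\beta_k^+)^2\lesssim d/y$.

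The argument for $\beta_k^-$ is the same with sums over $l\le k$. It starts from $|\det(Y_0^-,Y_0^{-\prime})|\lesssim d\,|Y_0^-||Y_0^{-\prime}|$.
\end{proof}

For $v\ge0$ on $S$, let $v^*(\zeta)=\sup\{v(\zeta'):|\zeta'-\zeta|<\hat y/2\}$. Let $\|v\|_{x,d}$ be the norm of $v^*$ in $L^2(S\cap\{|\zeta-x|\le2d\},dm)$. Here $1/\tau\le d\le4$. At $d=4$ the domain is all of $S$, and any larger scale below is to be replaced by 4. For a family $v=(v_k)$, put
$$
\tn v^2=\sup\sum_{k\in\mathcal Z}\|v_k\|_{x,d}^2,
$$
where the supremum is over $x$, $d$, and the zones $\mathcal Z$ at $x+id$. Since $v(\zeta)\le v^*(\zeta')$ whenever $|\zeta'-\zeta|<\hat y/3$,
\begin{equation}\label{point}
v(\zeta)\lesssim\hat y^{-1/2}\|v\|_{x,\hat y}.
\end{equation}

\begin{lemma}\label{Major}
$\tn{(v_k*\kk_k)}\lesssim\ell^4\tn v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Frames}, frames at points a bounded hyperbolic distance apart may be interchanged at the cost of a constant. We first show that
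\begin{equation}\label{P}
(v_k*\kk_k)^*(\zeta)\lesssim\ell\sum_{d\ge\hat y}d^{-1/2}\|e_k(x+id)^{-1}\hat e_k(\zeta)\|\,\|v_k\|_{x,d},
\end{equation}
where $d\le4$ runs over the powers of 2. Evaluate $v_k*\kk_k$ at a point $\zeta_1$ with $|\zeta_1-\zeta|<\hat y/2$. The disk $|\zeta'-\zeta_1|<\hat y/10$ contributes at most a constant times the supremum of $v_k$ over it, and \eqref{point} applies. Divide the rest of $S$ into pieces on which $|\zeta'-\zeta_1|\asymp d$ and $|\zeta'-x|\le2d$. On such a piece,
$$
\kk_k(\zeta',\zeta_1)\lesssim d^{-1}\|e_k(x+id)^{-1}\hat e_k(\zeta')\|\,\|e_k(x+id)^{-1}\hat e_k(\zeta)\|.
$$
Cauchy-Schwarz and \eqref{A2} give \eqref{P}.

Now fix $\zeta_0=x_0+id_0$. We estimate each of the $O(\ell)$ terms of \eqref{P} in $L^2(\{|\zeta-x_0|\le2d_0\},dm)$.

If $d\ge d_0$, insert $e_k(\zeta_0)e_k(\zeta_0)^{-1}$ and use \eqref{A2}. With $d'=2d$, the term has norm at most a constant times
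\begin{equation}\label{term}
\ell^2(d_0/d')^{1/2}\|e_k(x_0+id')^{-1}e_k(\zeta_0)\|\,\|v_k\|_{x_0,d'}.
\end{equation}

If $d<d_0$, the term is present only where $\hat y\le d$. Cut the range of $x$ into intervals of length $d$ with centers $x_i$. By \eqref{A2}, the squared norm over the $i$th piece is $O(\ell^4\|v_k\|_{x_i,2d}^2)$. The corresponding disks have bounded overlap and lie in $|\zeta-x_0|\le8d_0$. So \eqref{term} is again a bound, now with $d'=4d_0$.

Square \eqref{term} and sum over a zone at $\zeta_0$, grouping the sites by their zones at $x_0+id'$. By \eqref{Z2}, the sum is $O(\ell^5\tn v^2)$. Adding the $O(\ell)$ terms by Minkowski's inequality proves the lemma.
\end{proof}

By \eqref{A2} and \eqref{Z1}, $\tn{(\|\hat e_k\|)}\lesssim\ell$. So Lemma~\ref{Major} gives $\tn\varphi\lesssim\ell$ when $b$ is a small multiple of $\ell^{-4}$. The first bound in (d) follows by taking $d=4$, and the second follows from \eqref{point}.

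\medskip
It remains to prove (b), and (c) for $|y|<1/\tau$. We use two classical results.

\emph{The Carleman-Tsuji inequality} \cite[Theorems III.67--68]{Tsuji}. Let $v\ge0$ be continuous and subharmonic on $|w|\le R$. Let $\theta(r)$ be the angular measure of $\{v>0\}$ on $|w|=r$, with $\theta(r)=\infty$ if this set is the whole circle. For $r\le R/4$,
$$
\max_{|w|=r}v\le C\exp\Big(-\pi\int_{2r}^{R/2}\frac{ds}{s\,\theta(s)}\Big)\max_{|w|=R}v .
$$

\emph{The log-log theorem}, in Domar's form \cite{Domar}. If $v$ is subharmonic on $|w|<4$ and $v\le|\Im w|^{-m}$ there, then $v\le C(m)$ on $|w|\le1$.

\begin{lemma}\label{Tracts}
Let $\zeta_0=x_0+id$ with $1/\tau\le d\le\eta$. Put $u=u_p-u_q$ and $\Lambda=\tau d+|u(\zeta_0)|$. Then $|\nabla u(\zeta_0)|\lesssim\Lambda/d$, and
$$
\|e_p(\zeta_0)^{-1}T_{pq}(\zeta)e_q(\zeta_0)\|\le e^{C\Lambda}\qquad\text{for }|\zeta-x_0|\le d .
$$
\end{lemma}

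\begin{proof}
Let $\mathcal N=|A_pA_q|^{1/2}(\zeta_0)$, so that $\mathcal N\ge\frac12$. Write $T_{pq}=\mathcal N(F_++F_-)$, where
$$
\mathcal NF_+=\Psi_p\diag(1,0)\Psi_q^{-1},\qquad \mathcal NF_-=\Psi_p\diag(0,1)\Psi_q^{-1}.
$$
The norms of $F_\pm$ are even in $y$. For $y>0$ we have $\|F_\pm\|\asymp|s_\pm|$, where $s_\pm=a_p^\pm a_q^\mp/\mathcal N$ is analytic and has no zeros, and
\begin{equation}\label{spm}
|s_\pm|^2=\mathcal N^{-2}|A_pA_q|\,e^{\pm u}.
\end{equation}
By \eqref{H1}, $\min_\pm\|F_\pm\|\lesssim W$.

\emph{Step 1: removing the poles.} By Lemma~\ref{Weyl}, $F_\pm$ has residue $\pm\varrho_j$ at $\zeta_j$, with $\|\varrho_j\|=2(\nu_{p,j}\nu_{q,j})^{1/2}/\mathcal N$. Summing over all real poles, \eqref{Adef} gives
$$
\sum_j\frac{d\,\nu_{p,j}}{|\zeta_0-\zeta_j|^2}=\Re A_p(\zeta_0)-\tfrac12 .
$$
By Cauchy-Schwarz, $\sum_j\|\varrho_j\|\,|\zeta_0-\zeta_j|^{-2}\le2/d$. Since $|\zeta_0-\zeta_j|/|\zeta-\zeta_j|\le1+|w-i|/|\Im w|$, the function
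$$
P(\zeta)=\sum_j\varrho_j\Big(\frac1{\zeta-\zeta_j}-\frac1{\zeta_0-\zeta_j}\Big)
$$
satisfies $\|P\|\lesssim W$. So $F_\pm^\circ=F_\pm\mp P$ are entire, and
\begin{equation}\label{min}
\min_\pm\|F_\pm^\circ\|\lesssim W .
\end{equation}

\emph{Step 2: a doubling bound.} Work in the variable $w$, and let $R=1/d\ge64$. For a large constant $K$, put $\mathcal M_\pm=K+\max_{|w|\le4}\|F_\pm^\circ\|$. We claim that for at least one sign,
\begin{equation}\label{double}
\max_{|w|\le8}\|F_\pm^\circ\|\le e^{C\Lambda}\mathcal M_\pm .
\end{equation}
Define $v_\pm=\log^+\big(\|F_\pm^\circ\|/(\mathcal M_\pm|w|^3)\big)$ for $|w|\ge4$, and $v_\pm=0$ for $|w|<4$. These functions vanish near $|w|=4$, so they are continuous and subharmonic. It suffices to show that one of them is $O(\Lambda)$ on $|w|=8$.

Note that $|R^2-w^2|=2R|\Im w|$ on $|w|=R$. So an entire function bounded by $B/|\Im w|$ on that circle is $O(B/R)$ on $|w|\le R/2$.

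Suppose first that $u$ has no zero on the line $y=1$, say $u>0$ there. By \eqref{spm}, $\|F_-\|\lesssim1$ on $|y|=1$. The function $F_-$ has period $4\pi$, and its residues in one period have total norm $O(1)$. Subtracting the corresponding cotangents and using the maximum principle gives $\|F_-\|\lesssim1/|y|$ for $|y|\le1$. Thus $\|F_-^\circ\|\lesssim R^2/|\Im w|$ on $|w|=R$, and so $\|F_-^\circ\|\lesssim R$ on $|w|=R/2$. For large $K$, the function $v_-$ vanishes on this circle, and hence inside it.

Suppose now that $u$ has a zero on $y=1$. We have $u_p=\log|A_p|-2\log|a_p^-|$. The zeros of $\Phi_n$ lie in $\D$, and $n,t\le\tau$. So \eqref{aminus} shows that $u$ has oscillation $O(\tau)$ on that line, and therefore $|u|\lesssim\tau$ there. By the maximum principle, $\|T_{pq}\|\le e^{C\tau}$ for $|y|\le1$. Since $F_+^\circ+F_-^\circ=T_{pq}/\mathcal N$, \eqref{min} and the observation above give $v_\pm\lesssim\tau\le\Lambda R$ on $|w|\le R/2$.

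If $K$ is large, \eqref{min} shows that $v_+$ and $v_-$ can both be positive only where $|\Im w|<1/|w|$. On $|w|=r\ge4$, this set has angular measure at most $2\pi r^{-2}$. Consequently,
$$
\frac1{\theta_+(r)}+\frac1{\theta_-(r)}\ge\frac2\pi(1-r^{-2}).
$$
This remains true if one of $\theta_\pm(r)$ is infinite, because the other is then at most $2\pi r^{-2}$. Multiplying the two Carleman-Tsuji inequalities on $|w|\le R/2$ gives
$$
\max_{|w|=8}v_+\cdot\max_{|w|=8}v_-\lesssim R^{-2}(\Lambda R)^2=\Lambda^2 .
$$
This proves \eqref{double}. We fix a sign for which it holds and drop the subscript.

\emph{Step 3: $\mathcal M\le e^{C\Lambda}$.} On $\{|w|<8,\ \Im w>\frac14\}$, the function $\log(e^{C\Lambda}\mathcal M/|s|)$ is positive and harmonic. By \eqref{spm}, $\big|\log|s(i)|\big|\le\Lambda/2$. So this function is at least $\log\mathcal M$ at $w=i$. Harnack's inequality gives $|s|\le e^{C\Lambda}\mathcal M^{1-c}$ on $|w-i|\le\frac12$. Since $P$ is bounded there, $F^\circ$ obeys a bound of the same form. The two-constants theorem and \eqref{double} then give $\mathcal M\le e^{C\Lambda}\mathcal M^{1-c'}$ with an absolute $c'>0$, as required.

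\emph{Step 4: conclusion.} We now have $|s|\le e^{C\Lambda}/\Im w$ in the upper half of the disk $|w|<8$, and $|s(i)|\ge e^{-\Lambda/2}$. Let $|w_1|<4$ and $\Im w_1=y_1>0$. Join $i$ to $w_1$ by a Harnack chain of length $O(1+|\log y_1|)$ lying above height $\min(y_1,1)/2$. This gives $\big|\log|s(w_1)|\big|\lesssim\Lambda y_1^{-C}$. By \eqref{spm} and \eqref{H1},
$$
|u|\lesssim\Lambda(\Im w)^{-C}\qquad(|w|<4,\ \Im w>0).
$$
The gradient bound follows, since $u$ is harmonic.

By Lemma~\ref{Frames} and reflection, the subharmonic function
$$
\log\|e_p(\zeta_0)^{-1}T_{pq}(\zeta)e_q(\zeta_0)\|
$$
is at most $\frac12|u(x+i|y|)|+\log W+C$. On $|w|<4$ this is $O(\Lambda|\Im w|^{-C})$. Divide by $C\Lambda$ and apply the log-log theorem.
\end{proof}

If $|u(\zeta_0)|\le1$, then $\Lambda/d\le2\tau$, which gives (b). Taking $d=1/\tau$ gives the remaining case of (c). This completes the proof of Proposition~\ref{Key}.

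\section{Background: CMV Matrices and the Flow of Measures}\label{OPUC}

For the facts on orthogonal polynomials, see \cite{Simon}. Let $\mu$ be a probability measure on the unit circle with $N$ atoms. Its monic orthogonal polynomials satisfy the Szeg\H o recursion
$$
\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad \Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)},
$$
and $\|\Phi_{n+1}\|=\rho_n\|\Phi_n\|$. For $n<N$, the zeros of $\Phi_n$ lie in $\D$. The map from $\mu$ to its Verblunsky coefficients $(\alpha_0,\ldots,\alpha_{N-1})\in\D^{N-1}\times\partial\D$ is a diffeomorphism.

The Schur function $f_0$ is defined by $\int(1-z\bar w)^{-1}d\mu(w)=(1-zf_0)^{-1}$. By Geronimus' theorem, the iterates
\begin{equation}\label{Schur}
zf_{n+1}=\frac{f_n-\alpha_n}{1-\bar\alpha_nf_n}
\end{equation}
are analytic maps from $\D$ to $\overline\D$ with $f_n(0)=\alpha_n$, and $f_{N-1}\equiv\alpha_{N-1}$.

Let $\Theta_n=\left(\begin{smallmatrix}\bar\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{smallmatrix}\right)$ act on the coordinates $n$ and $n+1$. The extended CMV matrix is
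$$
\mathcal E=\Big(\bigoplus_{n\text{ even}}\Theta_n\Big)\Big(\bigoplus_{n\text{ odd}}\Theta_n\Big).
$$
If $\alpha_{-1}=\alpha_{N-1}=-1$, it has an $N\times N$ unitary direct summand $\C$. The spectral measure of $\C$ at the first basis vector $\delta_0$ is $\mu$. The equations for $\alpha_0,\ldots,\alpha_{N-2}$ then involve only the part $\frac1m\operatorname{Tr}\C^m$ of $K_m$.

Write $B_+$ for the strictly upper triangular part of a matrix $B$ plus half of its diagonal, and let $F(z)=\sum c_mz^m$. For even $N$, Nenciu's Lax pairs \cite[Theorem~3]{N} state that under the flow of $H$,
$$
\dot\C=[\C,\mathcal P],\qquad \mathcal P=iF(\C)_++i(F(\C)_+)^* .
$$
The following consequence is known; see Killip and Nenciu \cite{KN}.

\begin{prop}\label{Flow}
Under this flow, the spectral measure at time $t$ is proportional to $e^{th}\mu$, where $h=2\Im F$ on the unit circle.
\end{prop}

\begin{proof}
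Since $\mathcal P^*=-\mathcal P$, the eigenvalues $z_j$ are constant, and unit eigenvectors may be chosen with $\dot\psi_j=-\mathcal P\psi_j$. The vector $\mathcal P\delta_0$ equals $iF(\C)^*\delta_0$ plus a multiple of $\delta_0$. Hence $\frac{d}{dt}\log|\langle\delta_0,\psi_j\rangle|^2$ equals $2\Im F(z_j)$ plus a term independent of~$j$.
\end{proof}

\end{document}
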